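\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dc}{\Delta_{\mathrm{conf}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\textbf{Step #1:} #2}\par\nopagebreak\smallskip}

\title[Einstein Type Systems on Open Manifolds]{Complete Solutions to Einstein Type Systems on Arbitrary Open Manifolds}
\author{Claude}
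\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the coupled conformal Einstein constraint equations on an arbitrary connected non-compact Riemannian manifold. In vacuum, every nowhere vanishing mean curvature and every TT tensor give a solution with complete physical metric. No near-CMC condition, bounded geometry, spectral gap, Yamabe condition or decay is assumed, and conformal Killing fields are allowed. The same holds for the system with sources studied by Avalos, Lira and Marque, provided the Lichnerowicz equation is defocusing and the fluid momentum is small near each point. Examples show that neither proviso can be removed. The proof uses Carleman estimates to build a right inverse of the conformal Killing Laplacian with arbitrarily small weighted norm.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the construction of complete relativistic initial data on \emph{open} manifolds, that is, connected non-compact manifolds without boundary. An initial data set $(M^n,g,K)$, $n\ge3$, with energy density $\epsilon$, momentum density $J$ and cosmological constant $\Lambda$ is a solution of the Einstein constraint equations
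\begin{equation}\label{ECE}
R_g-|K|_g^2+(\mathrm{tr}_gK)^2=2(\epsilon+\Lambda),\qquad \dv_gK-d\,\mathrm{tr}_gK=J.
\end{equation}
In the conformal method one fixes a metric $\gamma$, a mean curvature $\tau$ and a trace-free, divergence-free (TT) symmetric tensor $U$, and looks for
\begin{equation}\label{split}
g=\phi^{\frac4{n-2}}\gamma,\qquad K=\phi^{-2}(U+LX)+\frac\tau n g,\qquad LX\doteq\pounds_X\gamma-\frac2n(\dv X)\gamma .
\end{equation}
From now on norms, operators and integrals refer to $\gamma$, and vector fields are identified with $1$-forms. We write $\Delta=\nabla^i\nabla_i$, $N=\frac{2n}{n-2}$ and $a_n=\frac{4(n-1)}{n-2}$, and $\Dc=\dv L$ is the conformal Killing Laplacian. The system we study for $\phi>0$ and $X$ is
\begin{equation}\label{system}
\left\{\begin{aligned}
&-a_n\Delta\phi+R_\gamma\phi+b\,\phi^{N-1}=|U+LX|^2\phi^{-N-1}+2\epsilon_2\phi^{-3}+2\epsilon_3\phi^{3-N},\\
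&\ \Dc X=\Big(\frac{n-1}{n}d\tau+\omega_0\Big)\phi^N+\omega_1\phi^{2\frac{n+1}{n-2}}-\omega_2,
\end{aligned}\right.
\end{equation}
where
\[
b\doteq\frac{n-1}n\tau^2-2\epsilon_1 .
\]
For $\omega_0=0$ this is the system of Avalos, Lira and Marque \cite{ALM}, in which $\epsilon_1,\omega_1$ describe a fluid and $\epsilon_2,\epsilon_3,\omega_2$ an electromagnetic field. For $\epsilon_1=\epsilon+\Lambda$, $\omega_0=J$ and no other sources, it is \eqref{ECE} with prescribed $(\epsilon,J)$.

When $\tau$ is not constant the two equations are coupled, and the known existence theorems require smallness, symmetry or an auxiliary hypothesis. On closed manifolds one asks that $d\tau/\tau$ be small \cite{IM}, or that the Yamabe invariant be positive and $U$ small \cite{HNT,Maxwell,CG}, or that a certain limit equation have no non-trivial solution \cite{DGH}. Some restriction is needed there even if $\tau>0$ \cite{Nguyen2}. Results of these kinds are available for asymptotically Euclidean \cite{DIMM}, hyperbolic \cite{GS} and cylindrical \cite{Leach,DL} ends. Recently, Castillon and Nguyen \cite{CN} removed the smallness conditions for radial data with $U=0$ on $\R^n$ and $\mathbb H^n$. On complete manifolds with no model at infinity, the Lichnerowicz equation alone is treated in \cite{AR,BDS}.

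The work closest to ours is \cite{ALM}. Its main theorem solves \eqref{system}, with $\omega_0=0$, under the following hypotheses:
\begin{itemize}
\item $\gamma$ has bounded geometry and $-\Dc$ has a spectral gap on $L^2$;
\item $d\tau,\omega_1,\omega_2\in L^2\cap L^p$ for some $p>n$;
\item $R_\gamma+\frac{n-1}n\tau^2$ lies between two positive constants;
\item $\epsilon_2+\epsilon_3>0$, and $\epsilon_2>0$ if $n>6$;
\item $|R_\gamma|$, $|U|$, the $\epsilon_i$ and the norms of $d\tau,\omega_1,\omega_2$ are small compared with $\tau^2$.
\end{itemize}
Completeness of $g$ is obtained there when the electromagnetic energy has a positive lower bound. A second result covers vacuum under further spectral assumptions, and leaves completeness open. The spectral gap excludes, among others, the Euclidean slices of flat cosmological models.

These hypotheses imply $b>0$. Our aim is to show that, apart from the term $\omega_1$, this sign condition is all that is needed. We fix $n<p<\infty$ and make only the local assumptions
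\begin{equation}\label{reg}
\gamma\in C^\infty,\quad \tau\in W^{1,\infty}_\loc,\quad U,\epsilon_1,\epsilon_2,\epsilon_3,\omega_0\in L^\infty_\loc,\quad \omega_2\in L^p_\loc,\quad \epsilon_2,\epsilon_3\ge0 .
\end{equation}
A \emph{solution} is a pair $(\phi,X)\in W^{2,p}_\loc$ with $\phi>0$. It is smooth if the data are.

\begin{thmx}\label{main}
Let $(M^n,\gamma)$, $n\ge3$, be any open Riemannian manifold. Assume \eqref{reg}, and that $b$ has a positive lower bound on each compact set. Let $\phi_-$ be any positive continuous function on $M$. Then there is a positive continuous function $\delta$ on $M$ such that, for every measurable $\omega_1$ with $|\omega_1|\le\delta$, and in particular for $\omega_1=0$, the system \eqref{system} has a solution with $\phi\ge\phi_-$. In particular, $g$ can be made complete.
\end{thmx}

Let us single out the vacuum case.

\begin{thmx}\label{vacuum}
Let $(M^n,\gamma)$, $n\ge3$, be any open Riemannian manifold, $U$ any smooth TT tensor and $\tau$ any smooth function without zeros. Then \eqref{ECE}, with $\epsilon=\Lambda=0$ and $J=0$, has infinitely many smooth solutions of the form \eqref{split} with $g$ complete. The same holds for any $\Lambda$ and any smooth $\epsilon$, $J$, $\tau$ with $\frac{n-1}n\tau^2>2(\epsilon+\Lambda)$.
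\end{thmx}

Since $|J|_g=\phi^{-2/(n-2)}|J|$, a large $\phi_-$ also enforces the strict dominant energy condition whenever $\epsilon>0$. A large localised $\omega_1$ can be accommodated by adding a constant to the mean curvature, a device proposed in \cite{ALM}.

\begin{thmx}\label{fluid}
Let $(M^n,\gamma)$, $n\ge3$, be any open Riemannian manifold. Assume \eqref{reg}, with $\tau$ bounded below and $\epsilon_1$ bounded, and let $\omega_1\in L^p$ have compact support. Then, for every large enough constant $\tau_0$, the system \eqref{system} with mean curvature $\tau_0+\tau$ has a solution with $g$ complete.
\end{thmx}

The two restrictions left in Theorem \ref{main} cannot be removed.

\begin{thmx}\label{sharp}
In each of the following cases \eqref{system} has no solution, whatever its behaviour at infinity.
\begin{enumerate}
\item $(M,\gamma)$ is arbitrary, $b$ is bounded above by a negative constant on some ball, and $\epsilon_2$ is large enough on that ball.
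\item $M=\R^n$ is Euclidean, for suitable smooth bounded data with $\epsilon_i\ge0$ and $\omega_0=\omega_1=\omega_2=0$, such that $b\ge0$ and $b$ vanishes only on a closed ball.
\item $M=\R\times\mathbb T^2$ is a flat cylinder with axial coordinate $z$; $\tau,\epsilon_1,\epsilon_2$ are constants with $b,\epsilon_2>0$; $U,\epsilon_3,\omega_0,\omega_2$ vanish; and $\omega_1=\alpha(1+z^2)^{-1/2}dz$ with any $\alpha>0$.
\end{enumerate}
\end{thmx}

By (2), $b>0$ cannot be weakened to $b\ge0$, even if the conformal Laplacian is positive on the zero set of $b$. In (3), $\omega_1$ is arbitrarily small in $L^2\cap L^\infty$. So the condition imposed on $\omega_1$ in \cite{ALM} is insufficient once the spectral gap is dropped.

The comparison with \cite{ALM} needs three qualifications. We take $\tau$ locally Lipschitz rather than $W^{1,p}_\loc$. Our conditions on $\omega_1$ are not implied by those of \cite{ALM}. Finally, the construction in \cite{ALM} gives $\phi$ bounded and $X\in L^2$, whereas our solutions may grow quickly at infinity. In the present generality boundedness is false (Remark \ref{unbounded}). We do not determine which mean curvatures with zeros are admissible in vacuum.

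The idea of the proof is the following. When $b>0$, the Lichnerowicz equation bounds $\phi^N$ linearly in terms of $LX$ in $L^2$, as observed in \cite{DGH}. The momentum equation bounds $LX$ linearly in terms of $\phi^N$. A near-CMC condition serves to make the product of the two constants less than one. We achieve this by changing the norm instead. On an open manifold there are weights for which $\Dc$ has a right inverse of arbitrarily small norm, while the constant in the first bound is unaffected. To obtain completeness, we give the weight wells along many small discs of codimension one. The weighted estimate lets us prescribe $LX$ approximately on these discs, and since they have positive capacity, this forces $\phi$ to be large everywhere.

Several ingredients are classical. The passage from a weighted estimate to a right inverse is H\"ormander's duality method \cite{Hormander}. The local Carleman computation follows Fursikov and Imanuvilov \cite{FI}, and the gain from convexifying the weight is the ``second large parameter'' of \cite{EI}. Combining several weights to get around critical points is an idea of Burq \cite{Burq}. The Leray--Schauder theorem was applied to the conformal constraints in \cite{Nguyen1}.

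Section \ref{secLich} treats the Lichnerowicz equation on compact domains, and Section \ref{secMom} the momentum constraint. Theorems \ref{main}, \ref{vacuum} and \ref{fluid} are proved in Section \ref{secEx}, and Theorem \ref{sharp} in Section \ref{secNon}. Appendix \ref{app} constructs the exhaustion function behind the weight.

\section{The Lichnerowicz equation on a compact manifold with boundary}\label{secLich}

Let $b_-\le b_+$ be positive continuous functions on $M$ and let $0\le\epsilon_2,\epsilon_3\in L^\infty_\loc$. We consider measurable functions $b$ such that, for a constant $s\ge1$,
\begin{equation}\label{bs}
s^2b_-\le b\le s^2b_+ .
\end{equation}
The parameter $s$ is needed only for Theorem \ref{fluid}. Set $Q\doteq|R_\gamma|+b_++2\epsilon_2+2\epsilon_3$. Given a smooth domain $\Omega\subset\subset M$ and a tensor $A\in L^\infty(\Omega)$, we study
\begin{equation}\label{Lich}
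\left\{\begin{aligned}
-a_n\Delta\phi+R_\gamma\phi+b\phi^{N-1}&=|A|^2\phi^{-N-1}+2\epsilon_2\phi^{-3}+2\epsilon_3\phi^{3-N}&&\text{in }\Omega,\\
\phi&=1&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}

\begin{lem}\label{Dirichlet}
Problem \eqref{Lich} has a unique positive solution $\phi\in W^{2,p}(\Omega)$. The map $A\mapsto\phi$ is continuous from $L^\infty(\Omega)$ to $C(\overline\Omega)$ and sends bounded sets to precompact sets.
\end{lem}

\begin{proof}
A constant $T\ge1$ with $b_-T^{N-2}\ge Q+|A|^2$ is a supersolution. The solution of $-a_n\Delta u+\|\,|R_\gamma|+b\,\|_{L^\infty(\Omega)}u=0$, $u|_{\partial\Omega}=1$, satisfies $0<u\le1$ and is a subsolution. Hence there is a solution with $u\le\phi\le T$, and it is bounded in $W^{2,p}$ in terms of $\|A\|_{L^\infty}$.

Two positive solutions satisfy the Brezis--Oswald identity \cite{BO}
\[
\int_\Omega\Big(\frac{\Delta\phi_2}{\phi_2}-\frac{\Delta\phi_1}{\phi_1}\Big)(\phi_1^2-\phi_2^2)=\int_\Omega(\phi_1^2+\phi_2^2)\Big|\nabla\log\frac{\phi_1}{\phi_2}\Big|^2 .
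\]
The equation expresses $\Delta\phi/\phi$ as an increasing function of $\phi$. So the left side is non-positive and $\phi_1=\phi_2$. Precompactness follows from the $W^{2,p}$ bound, and continuity from precompactness and uniqueness.
\end{proof}

\begin{lem}\label{integral}
Let $q\ge2$ and let $\zeta\ge0$ be Lipschitz on $\overline\Omega$. The solution of \eqref{Lich} satisfies
\[
\int_\Omega\zeta^2b_-\phi^{Nq}\le C(n,q)\int_{\Omega\cap\{\zeta>0\}}\zeta^2\Big[b_-^{1-\frac q2}|A/s|^q+b_-^{1-\frac{nq}2}\big(|\nabla\log\zeta|^2+Q\big)^{\frac{nq}2}\Big].
\]
\end{lem}

\begin{proof}
Let $m=N(q-1)+1$ and test the equation with $\zeta^2(\phi^m-1)_+$. On $\{\phi>1\}$ the gradient terms are at least
\[
a_n\big(m\zeta^2\phi^{m-1}|\nabla\phi|^2-2\zeta\phi^m|\nabla\zeta||\nabla\phi|\big)\ge-a_n|\nabla\zeta|^2\phi^{m+1},
\]
and $\phi^{N-1}$, $\phi^{m-3}$, $\phi^{m+3-N}$ are at most $\phi^{m+1}$. On $\{\phi\le1\}$ we have $b_-\phi^{Nq}\le Q\phi^{m+1}$. After dividing the tested equation by $s^2\ge1$, these facts give
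\[
\int_\Omega\zeta^2b_-\phi^{Nq}\le\int_\Omega\zeta^2|A/s|^2\phi^{N(q-2)}+\int_\Omega\big(a_n|\nabla\zeta|^2+Q\zeta^2\big)\phi^{Nq-(N-2)} .
\]
Since $\frac{Nq}{N-2}=\frac{nq}2$, Young's inequality concludes the proof.
\end{proof}

\section{The momentum constraint on an open manifold}\label{secMom}

\subsection{Weights}

\begin{definition}
A \emph{non-critical exhaustion} is a proper function $\psi:M\to[1,\infty)$ which, near each point, is the maximum of finitely many smooth functions without critical points.
\end{definition}

Such a function is locally Lipschitz. It may have local minima, as $|x^n|$ does. Every open manifold has one (Appendix \ref{app}), and we fix one throughout this section.

\begin{definition}
Let $\eta:[0,\infty)\to(0,\frac13]$ be continuous. A function $F\in C^\infty([0,\infty))$ with $F',F''>0$ is \emph{$\eta$-steep} if
\[
\frac{F'}{F''}\le\eta,\qquad\frac{F''}{(F')^2}\le\eta,\qquad\frac{|F'''|}{F'F''}\le\eta,\qquad(F')^{2n}e^{-2F}\le\eta .
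\]
A statement holds \emph{for $F$ steep enough} if, for some $\eta$, it holds for all $\eta$-steep $F$.
\end{definition}

Finitely many such statements hold simultaneously, by taking the minimum of the functions $\eta$.

\begin{lem}\label{steep}
For every $\eta$ there is an $\eta$-steep function.
\end{lem}

\begin{proof}
We may assume that $\eta$ is smooth and $\eta\le1/n$. Choose a smooth $k>0$ with $|k'|\le\frac12$, $k\le\eta$ and $2k|\eta'|\le\eta$, for instance $k(t)=\int_t^\infty h$ with $h>0$ small and decaying fast enough. Define $F$ by $F''=F'/k$, and set $z=F''/(F')^2=1/(kF')$ and $y=(F')^{2n}e^{-2F}$. Take $F'(0)$ and then $F(0)$ so large that $z\le\eta/2$ and $y\le\eta$ at $0$. We have
\[
(\log z)'=-\frac{1+k'}k\le-\frac1{2k}\le(\log\eta)',
\]
so $z\le\eta/2$ everywhere. Therefore $|F'''|/(F'F'')=|1-k'|z\le\eta$. Also $F'\ge2n/k$, so $(\log y)'=2n/k-2F'\le-2n/k\le(\log\eta)'$ and $y\le\eta$.
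\end{proof}

We use the notation
\[
\Phi\doteq F(\psi),\qquad\lambda\doteq F'(\psi),\qquad\|u\|^2\doteq\int_Me^{-2\Phi}|u|^2 .
\]
The first two steepness conditions give $1/F'\le\eta^2$, so $\lambda\ge1$. Since $\psi$ is proper, for each positive continuous function $c$ on $M$ we have
\begin{equation}\label{large}
\lambda\ge c\quad\text{and}\quad\lambda^{2n}e^{-2\Phi}\le1/c\qquad\text{for $F$ steep enough.}
\end{equation}
In particular, for a fixed $h\in L^1_\loc$, the integral $\int_M|h|\lambda^{2n}e^{-2\Phi}$ is as small as we wish for $F$ steep enough.

\subsection{A global Carleman estimate}

\begin{proposition}\label{Carleman}
Let $\rho>0$ be continuous on $M$, let $\beta\in[0,2]$ and set $W=\lambda^{-2\beta}e^{2\Phi}$. For $F$ steep enough, all smooth compactly supported functions and $1$-forms $u$ satisfy
\begin{equation}\label{carl}
\int_M\rho^{-2}W\,\mathcal E(u)\le\int_M\rho^2W|\Delta u|^2,\qquad\mathcal E(u)\doteq\lambda|\nabla u|^2+\lambda^3|u|^2 .
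\end{equation}
\end{proposition}

\begin{proof}
\step{1}{A smooth weight in a chart}
Let $\mathcal O$ be precompact in a chart. In this step $\psi\ge0$ denotes a smooth function with $d\psi\ne0$ on $\overline{\mathcal O}$, and $F$ is $\eta$-steep with $\eta\le\theta$ on $\psi(\overline{\mathcal O})$. We claim that for small $\theta$
\begin{equation}\label{carlloc}
\int W\mathcal E(u)\le C\theta\int W|\Delta u|^2,\qquad u\in C_c^\infty(\mathcal O).
\end{equation}
Here the constants, and the threshold for $\theta$, depend only on $\mathcal O,\gamma,\psi$. It is enough to treat functions. Indeed, on $1$-forms $\Delta$ acts componentwise up to terms $O(|\nabla u|+|u|)$, which are absorbed for small $\theta$.

Set $\mu=F''(\psi)$. Steepness gives
\begin{equation}\label{rel}
1\le\lambda\le\theta\mu,\qquad\lambda^{-1}\le\theta,\qquad\mu/\lambda\le\sqrt{\theta\mu},\qquad|F'''(\psi)|\le\theta\lambda\mu .
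\end{equation}
Let $\tilde\Phi=\Phi-\beta\log\lambda$ and $v=e^{\tilde\Phi}u$. Then
\[
e^{\tilde\Phi}\Delta u=\Delta v-2\langle\nabla\tilde\Phi,\nabla v\rangle+(|\nabla\tilde\Phi|^2-\Delta\tilde\Phi)v .
\]
Put $\sigma=\Delta\Phi+\mu|\nabla\psi|^2$. By \eqref{rel}, $\nabla\tilde\Phi-\nabla\Phi=O(\mu/\lambda)$, while $|\nabla\tilde\Phi|^2-|\nabla\Phi|^2$, $\Delta\tilde\Phi$ and $\sigma$ are $O(\mu)$. Hence
\begin{equation}\label{conj}
e^{\tilde\Phi}\Delta u=P_1v+P_2v+O\big(\sqrt{\theta\mu}\,(|\nabla v|+\lambda|v|)\big),
\end{equation}
where $P_1v=\Delta v+|\nabla\Phi|^2v$ and $P_2v=-2\langle\nabla\Phi,\nabla v\rangle-\sigma v$. Integration by parts gives
\begin{align*}
2\int P_1v\,P_2v=\int\Big[&4\nabla^2\Phi(\nabla v,\nabla v)+2\mu|\nabla\psi|^2|\nabla v|^2+2v\langle\nabla\sigma,\nabla v\rangle\\
&+\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-2\mu|\nabla\psi|^2|\nabla\Phi|^2\big)v^2\Big].
\end{align*}
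Now $\nabla^2\Phi=\mu\,d\psi\otimes d\psi+O(\theta\mu)$ and $|\nabla\sigma|\le C(|F'''(\psi)|+\mu+\lambda)\le C\theta\lambda\mu$. With $I=\int\mu(|\nabla v|^2+\lambda^2v^2)$ we obtain, for small $\theta$,
\[
\int(P_1v+P_2v)^2\ge2\int\mu\big(|\nabla\psi|^2|\nabla v|^2+\lambda^2|\nabla\psi|^4v^2\big)-C\theta I\ge I/C .
\]
The error in \eqref{conj} has squared $L^2$ norm $O(\theta I)$, so $I\le C\int W|\Delta u|^2$. Finally $|\nabla\tilde\Phi|\le C\lambda$ and $\lambda\le\theta\mu$ give $\int W\mathcal E(u)\le C\theta I$. This proves \eqref{carlloc}.

\step{2}{Passing to the maximum}
We return to the non-critical exhaustion $\psi$. Take a locally finite cover $\{\mathcal O_i\}_{i\ge1}$ by precompact subsets of charts such that $\psi=\max_l\psi_{il}$ near $\overline{\mathcal O_i}$, with finitely many smooth $\psi_{il}$ without critical points. By discarding the functions which are inactive at a given point and shrinking its neighbourhood, we may arrange that $\psi_{il}\ge\psi-1$. Then each compact interval meets only finitely many of the sets $\psi_{il}(\overline{\mathcal O_i})$. So $\eta$ can be made as small as we like on all of them at once.

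Apply \eqref{carlloc} to each $\psi_{il}$ and sum over $l$. At each point some $\psi_{il}$ equals $\psi$, so the left sides add up to at least $\int W\mathcal E(u)$. The function $(F')^{-2\beta}e^{2F}$ is increasing because $\beta\eta<1$, so each weight on the right is at most $W$. Thus, given any numbers $K_i>0$, for $F$ steep enough
\[
K_i\int W\mathcal E(u)\le\int W|\Delta u|^2\qquad\text{for all $i$ and all }u\in C_c^\infty(\mathcal O_i).
\]

\step{3}{Gluing}
Let $\{\chi_i\}$ be a subordinate partition of unity. By Cauchy--Schwarz, $\mathcal E(u)\le\sum_i2^i\mathcal E(\chi_iu)$. Moreover $|\Delta(\chi_iu)|^2\le C_i(|\Delta u|^2+\mathcal E(u))$. Hence there are constants $C_i'$, independent of $F$, such that
\[
\int_M\rho^{-2}W\mathcal E(u)\le\sum_i\frac{C_i'}{K_i}\int_MW\big(\rho^2|\Delta u|^2+\rho^{-2}\mathcal E(u)\big).
\]
The choice $K_i=2^{i+1}C_i'$ gives \eqref{carl}.
\end{proof}

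\subsection{A small right inverse}

\begin{lem}\label{Poisson}
Let $\rho$, $\beta$ and $F$ be as in Proposition \ref{Carleman}. On the functions, and on the $1$-forms, $f$ with $\|\rho\lambda^{\beta-3/2}f\|<\infty$ there is a linear map $G_\beta$ with values in $W^{2,2}_\loc$ such that
\[
\Delta G_\beta f=f,\qquad\|\rho^{-1}\lambda^\beta G_\beta f\|\le\|\rho\lambda^{\beta-3/2}f\| .
\]
\end{lem}

\begin{proof}
By \eqref{carl} and Cauchy--Schwarz, $\Delta u\mapsto\int\langle f,u\rangle$ is a well-defined functional on the subspace $\Delta C_c^\infty$ of $L^2(\rho^2W\,dV)$, of norm at most $\|\rho\lambda^{\beta-3/2}f\|$. Extend it to the closure, and by zero to the orthogonal complement. The extension has the form $h\mapsto\int\langle v,h\rangle$, where $v$ depends linearly on $f$, and its norm is $(\int\rho^{-2}W^{-1}|v|^2)^{1/2}=\|\rho^{-1}\lambda^\beta v\|$. Then $\Delta v=f$ weakly, so $v\in W^{2,2}_\loc$.
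\end{proof}

\begin{lem}\label{Cacc}
There is a continuous function $c\ge1$, depending only on $\gamma$ and $\psi$, such that for all steep $F$, all $1$-forms $V\in W^{2,2}_\loc$ and all functions $u\in W^{2,2}_\loc$,
\[
\|\lambda^{1/2}\nabla V\|\le\|c\lambda^{3/2}V\|+\|c\lambda^{-1/2}\Delta V\|,\qquad\|\lambda\,du\|+\|\nabla^2u\|\le\|c\lambda^2u\|+\|c\Delta u\| .
\]
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(M)$ and $w=\lambda^je^{-2\Phi}$ with $0\le j\le2$. On $\operatorname{supp}\chi$ we have $|\nabla\log w|\le C\lambda$, with $C$ independent of $F$. Pairing $\Delta v$ with $\chi^2wv$ and integrating by parts gives
\[
\int\chi^2w|\nabla v|^2\le C\int_{\operatorname{supp}\chi}w\big(\lambda^2|v|^2+\lambda^{-2}|\Delta v|^2\big).
\]
We use this with $(v,j)=(V,1)$ and $(v,j)=(u,2)$. Next, integrating Bochner's identity
\[
|\nabla^2u|^2=(\Delta u)^2-\Ric(\nabla u,\nabla u)+\dv\big(\nabla^2u(\nabla u,\cdot)-\Delta u\,du\big)
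\]
against $\chi^2e^{-2\Phi}$ gives
\[
\int\chi^2e^{-2\Phi}|\nabla^2u|^2\le C\int_{\operatorname{supp}\chi}e^{-2\Phi}\big(\lambda^2|du|^2+|\Delta u|^2\big).
\]
The term with $du$ is bounded by the first inequality with a larger cut-off. Summing over a locally finite family of cut-offs proves the lemma.
\end{proof}

\begin{theorem}\label{inverse}
Let $\rho>0$ be continuous on $M$. For $F$ steep enough there is a linear map $G$, defined on the $1$-forms $f$ with $\|\rho f\|<\infty$ and with values in $W^{2,2}_\loc$, such that
\[
\Dc Gf=f,\qquad\|Gf\|+\|\nabla Gf\|+\|LGf\|\le\|\rho f\| .
\]
\end{theorem}

\begin{proof}
Since $\rho$ may be decreased, we can assume $\rho\le1/c$, with $c$ from Lemma \ref{Cacc}. For the same reason it suffices to prove the bound up to a factor $C_n$ depending only on $n$. Take $F$ so steep that Lemma \ref{Poisson} holds for $\beta=\frac32$ and $\beta=2$, and that $\lambda^{1/2}\ge c/\rho$.

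We use the ansatz $V+du$, familiar from elasticity. From $\Dc X=\Delta X+\frac{n-2}nd\dv X+\Ric(X)$ and $\Delta du=d\Delta u+\Ric(du)$ we get
\[
\Dc(V+du)=\Delta V+d\Big(\frac{n-2}n\dv V+\frac{2(n-1)}n\Delta u\Big)+\Ric(V+2du).
\]
Let $D=\|\rho f\|$ and $V=G_{3/2}f$. Then $\|c\lambda^{3/2}V\|\le D$ and $\|c\lambda^{-1/2}\Delta V\|\le D$, so $\|\lambda^{1/2}\nabla V\|\le2D$. We may therefore define
\[
u=-\frac{n-2}{2(n-1)}G_2(\dv V).
\]
Both $\|c\lambda^2u\|$ and $\|c\Delta u\|$ are at most $\|\lambda^{1/2}\dv V\|\le C_nD$. Hence $\|\lambda\,du\|+\|\nabla^2u\|\le C_nD$.

So $G^0f\doteq V+du$ satisfies $\|G^0f\|+\|\nabla G^0f\|\le C_nD$ and $\Dc G^0f=f+Ef$, where $Ef=\Ric(V+2du)$ obeys
\[
\|\rho Ef\|\le C_n\sup_M\frac{|\Ric|}\lambda\,\|\rho f\| .
\]
By \eqref{large}, $E$ has norm at most $\frac12$ for $F$ steep enough. Then $G=G^0(\mathrm{Id}+E)^{-1}$ has the required bound, and $Gf\in W^{2,2}_\loc$ by elliptic regularity.
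\end{proof}

\section{Building complete solutions}\label{secEx}

\subsection{Local barrier functions}

We call a geodesic ball $B=B(o,r)$ \emph{standard} if $\exp_o$ is a diffeomorphism near the closed ball of radius $6r$ and, in the rescaled normal coordinates $x=r^{-1}\exp_o^{-1}$, the metric $r^{-2}\gamma$ lies between $\frac12$ and $2$ times the Euclidean metric on $\{|x|\le6\}$. We write $kB=\{|x|<k\}$. Our model for a well is
\begin{equation}\label{well}
\varpi(x)\doteq\max\Big(|x|^2-\frac14,\ \frac12|x^n|\Big).
\end{equation}
It is non-negative and vanishes exactly on the disc $\{x^n=0,\ |x|\le\frac12\}$.

\begin{lem}\label{barrier}
There are $c_1,c_2\in(0,1)$, depending only on $n$, with the following property. Let $B$ be a standard ball of radius $r$. Let $\nu$ be a probability measure on $B$ whose density $h=d\nu/dV$ is a continuous non-increasing function of $\varpi$. Then $\nu(\frac12B)\ge c_1$. Moreover, for each measurable $E\subset B$ with $\nu(E)\ge c_1/2$ there is $v\in W^{2,p}(6B)$, vanishing on $\partial(6B)$, such that
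\[
v\le1\ \text{ on }6B,\qquad v\ge c_2\ \text{ on }5B,\qquad-a_n\Delta v\le r^{n-2}h\one_E-c_2r^{-2}.
\]
\end{lem}

\begin{proof}
By scaling, assume $r=1$. All constants depend only on $n$. By the layer cake formula, $\nu$ is an average of the normalised volume measures of the sets $S_t=B\cap\{\varpi<t\}$, $t>0$. These satisfy
\[
\{|x|<\tfrac12,\ |x^n|<2t\}\subset S_t\subset\{|x|<1,\ |x^n|<2t\}.
\]
The volumes of the inner and outer sets are both comparable to $\min(t,1)$, which gives $\nu(\frac12B)\ge c_1$. The kernel $|y|^{2-n}$ is locally integrable on $\R^{n-1}$. Integrating first over the slices $y^n=\mathrm{const}$, we find $\int_{S_t}|x-y|^{2-n}dy\le C\min(t,1)$. Hence
\[
\int_B|x-y|^{2-n}\,d\nu(y)\le C\qquad\text{for all }x .
\]

Let $\mathcal G$ be the Dirichlet Green function of $-a_n\Delta$ on $6B$. The bounds for uniformly elliptic operators in divergence form \cite[Theorem 1.1]{GW} and Harnack's inequality give $0\le\mathcal G(x,y)\le C|x-y|^{2-n}$, and $\mathcal G\ge1/C$ on $5B\times B$. Set
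\[
v_1=\int_E\mathcal G(\cdot,y)\,d\nu(y),\qquad v_2=\int_{6B}\mathcal G(\cdot,y)\,dV(y).
\]
For some $C_0\ge1$ we have $0\le v_1,v_2\le C_0$ on $6B$ and $v_1\ge1/C_0$ on $5B$. Take $v=v_1/C_0-c_2v_2$ with $c_2=C_0^{-2}(1+C_0)^{-1}$.
\end{proof}

\begin{lem}\label{cover}
Let $b_+,\phi_-$ be positive continuous functions. There are standard balls $B_j=B(o_j,r_j)$ such that the $2B_j$ are disjoint and locally finite, the $5B_j$ cover $M$, and
\begin{equation}\label{small}
r_j^2\big(|R_\gamma|+b_+H_j^{N-2}\big)\le c_2\ \text{ on }6B_j,\qquad\text{where } H_j\doteq c_2^{-1}\sup_{6B_j}\phi_- .
\end{equation}
\end{lem}

\begin{proof}
Let $r_0(o)$ be the supremum of the $r\le1$ for which $B(o,r)$ is standard and satisfies \eqref{small}. All smaller radii have these properties, and $r_0$ is locally bounded away from zero. So $r(o)=\inf_{o'}\big(\frac12r_0(o')+\frac1{100}d(o,o')\big)$ is positive and $\frac1{100}$-Lipschitz. Take a maximal disjoint family of balls $B(o_j,2r_j)$ with $r_j=r(o_j)$.

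For each $o$, maximality gives $j$ with $d(o,o_j)\le2r(o)+2r_j\le4r_j+\frac1{50}d(o,o_j)$. Thus $o\in5B_j$. If some $2B_j$ meets $B(o,r(o))$, then $d(o,o_j)\le4r(o)$ and $r_j\ge r(o)/2$. Such centres are uniformly separated in a compact ball, so there are finitely many.
\end{proof}

\subsection{Existence results}

We prove a statement which allows a general right-hand side in the momentum constraint. Let $f(x,t)\in T_x^*M$ be measurable in $x\in M$ and continuous in $t\ge0$, and consider
\begin{equation}\label{general}
\left\{\begin{aligned}
&-a_n\Delta\phi+R_\gamma\phi+b\phi^{N-1}=|U+LX|^2\phi^{-N-1}+2\epsilon_2\phi^{-3}+2\epsilon_3\phi^{3-N},\\
&\ \Dc X=f(\cdot,\phi).
\end{aligned}\right.
\end{equation}

\begin{theorem}\label{criterion}
Let $(M^n,\gamma)$ be open, $n\ge3$. Let $U,\epsilon_2,\epsilon_3$ be as in \eqref{reg}, let $0\le\Gamma_0\in L^p_\loc$, and let $b_\pm,\Gamma,\phi_-$ be positive continuous functions. There is a positive continuous function $\phi_+$, depending only on these data, with the following property. If $s\ge1$, $b$ satisfies \eqref{bs} and
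\[
|f(x,t)|\le s\big(\Gamma_0(x)+\Gamma(x)t^N\big),
\]
then \eqref{general} has a solution with $s^{-\frac{n-2}2}\phi_-\le\phi\le\phi_+$.
\end{theorem}

\begin{proof}
\step{1}{Choice of the weight}
Nothing in this step depends on $s$, $b$ or $f$. Take the balls $B_j$ of Lemma \ref{cover}. By Proposition \ref{exhaustion} there is a non-critical exhaustion $\psi$ which, on each $B_j$, is an increasing affine function of $\varpi$.

Choose smooth vector fields $Z_j$ with compact support in $B_j$ and $|LZ_j|\ge2$ on $\frac12B_j$. For instance, cut off a large multiple of $e^{kx^1}\partial_1$ with $k$ large. This works because the symbol of $L$ is injective.

Let $C_1\ge1$ be such that Lemma \ref{integral} holds with $C(n,2)=C_1^2$, and define $\alpha>0$ by $(11C_1\alpha)^2=c_1/2$. By local finiteness there is a smooth function $\xi$ with
\[
0<\xi\le\alpha,\qquad\sum_j\sup_{B_j}\xi^2\big(|LZ_j|+|\Dc Z_j|\big)^2\le\alpha^2 .
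\]
Set $\rho=\xi\min(1,\sqrt{b_-}/\Gamma)$. Using Lemma \ref{steep} and \eqref{large}, fix $F$ so steep that Theorem \ref{inverse} holds for this $\rho$ and, with $\zeta=\xi e^{-\Phi}$,
\begin{gather}
\|U\|\le\alpha,\qquad\|\Gamma_0\|\le\alpha,\qquad\int_M\zeta^2b_-^{1-n}\big(|\nabla\log\zeta|^2+Q\big)^n\le\alpha^2,\label{F1}\\
e^{2\Phi}\ge r_j^{n-2}H_j^{N+2}\quad\text{on each }B_j .\label{F2}
\end{gather}
For the integral we used $|\nabla\log\zeta|\le\lambda(|\nabla\log\xi|+|\nabla\psi|)$. Finally, define
\[
m_j=\Big(\int_{B_j}e^{-2\Phi}\Big)^{-1/2},\qquad d\nu_j=m_j^2e^{-2\Phi}\one_{B_j}dV,\qquad Z=\sum_jm_jZ_j .
\]
Each $\nu_j$ is a measure as in Lemma \ref{barrier}. By the choice of $\xi$,
\begin{equation}\label{Z}
\|\xi LZ\|\le\alpha,\qquad\|\xi\Dc Z\|\le\alpha .
\end{equation}

\step{2}{The fixed point map and the weighted estimate}
Let $\Omega\subset\subset M$ be a smooth domain. For $\varphi\in C(\overline\Omega)$ set
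\[
Y=G\big(s^{-1}\one_\Omega f(\cdot,|\varphi|)-\Dc Z\big),\qquad X=s(Z+Y),\qquad A=U+LX .
\]
Then $\Dc X=\one_\Omega f(\cdot,|\varphi|)$ on all of $M$. By dominated convergence, Theorem \ref{inverse} and interior $L^p$ estimates, $\varphi\mapsto X$ is continuous from $C(\overline\Omega)$ to $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$ and bounded on bounded sets. Let $\mathcal T\varphi$ be the solution of \eqref{Lich} for this $A$. By Lemma \ref{Dirichlet}, $\mathcal T$ is a continuous compact map of $C(\overline\Omega)$ into itself.

Suppose that $\varphi=t\,\mathcal T\varphi$ with $t\in[0,1]$, and write $\phi=\mathcal T\varphi$, so that $0\le\varphi\le\phi$. The number $\mathcal N=\|Y\|+\|\nabla Y\|+\|LY\|$ is finite. Theorem \ref{inverse}, Lemma \ref{integral} with $q=2$, \eqref{F1} and \eqref{Z} give
\[
\mathcal N\le2\alpha+\big\|\one_\Omega\,\xi\sqrt{b_-}\,\phi^N\big\|\le2\alpha+C_1\big(\|\xi A/s\|+\alpha\big),\qquad\|\xi A/s\|\le2\alpha+\alpha\mathcal N .
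\]
Since $C_1\alpha\le\frac12$, we conclude that
\begin{equation}\label{key}
\mathcal N\le10C_1\alpha,\qquad\|A/s-LZ\|^2\le(11C_1\alpha)^2=c_1/2 .
\end{equation}

\step{3}{Upper bounds}
In this step ``bounded'' means bounded on each compact subset of $M$, independently of $\Omega,t,\varphi,s,b,f$. By \eqref{key}, $X/s$ is bounded in $W^{1,2}$. Suppose it is bounded in $W^{1,q}$ with $2\le q\le p$. Lemma \ref{integral}, applied with $\chi^{nq/2}$ in place of $\zeta$ for a cut-off $\chi$, shows that $\one_\Omega\phi^N$ is bounded in $L^q$. Hence so is $\Dc X/s$. By interior estimates $X/s$ is bounded in $W^{2,q}$, and therefore in $W^{1,qn/(n-1)}$. After finitely many iterations $X/s$ is bounded in $W^{2,p}$, and $A/s$ in $L^\infty$.

Where $\phi\ge1$, the equation gives
\[
a_n\Delta\phi\ge s^2\big(b_-\phi^{N-2}-Q-|A/s|^2\big)\phi .
\]
So on each precompact open subset of $M$ there is a uniform $T>1$ such that $(\phi-T)_+$, extended by zero outside $\Omega$, is subharmonic. The mean value inequality and the $L^2$ bound for $\one_\Omega\phi^N$ show that $\one_\Omega\phi$ is bounded in $L^\infty$. Thus there is a continuous $\phi_+>0$ on $M$, independent of $\Omega,t,\varphi,s,b,f$, with $\phi\le\phi_+$ in $\Omega$.

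In particular the solutions of $\varphi=t\,\mathcal T\varphi$, $t\in[0,1]$, form a bounded subset of $C(\overline\Omega)$. By the Leray--Schauder theorem \cite[Theorem 11.3]{GT}, $\mathcal T$ has a fixed point $\phi$. With the corresponding $X$, it solves \eqref{general} in $\Omega$.

\step{4}{Lower bounds}
Suppose $6B_j\subset\subset\Omega$, and let $E=B_j\cap\{|A|\ge m_j\}$. On $\frac12B_j\setminus E$ we have $|A/s-LZ|\ge m_j$. So \eqref{key} gives $\nu_j(\frac12B_j\setminus E)\le c_1/2$, and therefore $\nu_j(E)\ge c_1/2$. Let $v$ be given by Lemma \ref{barrier} and set $H=s^{-\frac{n-2}2}H_j$. Note that $H\le H_j$ and $bH^{N-2}\le b_+H_j^{N-2}$.

On the set $\{\phi<Hv\}$ we have $\phi\le H$. There, \eqref{small} and \eqref{F2} yield
\[
-a_n\Delta\phi\ge m_j^2H^{-N-1}\one_E-c_2r_j^{-2}H\ge H\big(r_j^{n-2}m_j^2e^{-2\Phi}\one_E-c_2r_j^{-2}\big)\ge-a_n\Delta(Hv).
\]
Testing with $(Hv-\phi)_+\in W_0^{1,2}(6B_j)$ gives $\phi\ge Hv$. Hence
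\[
\phi\ge c_2H\ge s^{-\frac{n-2}2}\phi_-\qquad\text{on }5B_j .
\]

\step{5}{Diagonal extraction}
Let $(\phi_k,X_k)$ be the solutions obtained on an exhaustion of $M$ by smooth domains $\Omega_k$. A compact set is covered by finitely many $5B_j$, so on it $s^{-\frac{n-2}2}\phi_-\le\phi_k\le\phi_+$ for large $k$. By Step 3 and interior estimates for the first equation, $(\phi_k,X_k)$ is bounded in $W^{2,p}_\loc$. A subsequence converges weakly in $W^{2,p}_\loc$ and strongly in $C^1_\loc$. The limit solves \eqref{general} on $M$ and satisfies the stated bounds.
\end{proof}

Every conformal class contains a complete metric \cite{NO}. If $\phi_-^{4/(n-2)}\gamma$ is complete and $\phi$ is at least a positive constant times $\phi_-$, then $g$ is complete as well.

\begin{proof}[Proof of Theorem \ref{main}]
Choose positive continuous functions with $b_-\le b\le b_+$ and $\Gamma\ge|d\tau|+|\omega_0|$, and let $\Gamma_0=1+|\omega_2|$. Let $\phi_+$ be given by Theorem \ref{criterion} and set $\delta=\phi_+^{-2\frac{n+1}{n-2}}$. If $|\omega_1|\le\delta$, that theorem applies with $s=1$ to
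\begin{equation}\label{trunc}
f(\cdot,t)=\Big(\frac{n-1}nd\tau+\omega_0\Big)t^N+\omega_1\min(t,\phi_+)^{2\frac{n+1}{n-2}}-\omega_2 .
\end{equation}
The solution satisfies $\phi_-\le\phi\le\phi_+$, so it solves \eqref{system}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vacuum}]
Apply Theorem \ref{main} with $\epsilon_1=\epsilon+\Lambda$, $\omega_0=J$ and no other sources. The solution is smooth by elliptic regularity. Replacing $\phi_-$ by $2\phi$ and repeating gives infinitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fluid}]
Take $b_-=\frac18$, $b_+=(1+|\tau|)^2+2\|\epsilon_1\|_{L^\infty}$ and $\Gamma_0=|\omega_1|+|\omega_2|$. Take $\Gamma$ as above and $\phi_-$ with $\phi_-^{4/(n-2)}\gamma$ complete. These choices determine $\phi_+$. For large $\tau_0$, the function $b=\frac{n-1}n(\tau_0+\tau)^2-2\epsilon_1$ satisfies \eqref{bs} with $s=\tau_0$. If also $\tau_0\ge\phi_+^{2\frac{n+1}{n-2}}$ on the support of $\omega_1$, then Theorem \ref{criterion} applies to \eqref{trunc}.
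\end{proof}

\section{Non-existence results}\label{secNon}

\begin{proof}[Proof of Theorem \ref{sharp}]
In each case suppose that there is a solution, and write $A=U+LX$.

\medskip
(1) This obstruction is standard; compare \cite{HPP}. If $b\le-\beta<0$ and $\epsilon_2\ge T$ on a small ball $B$, then $-a_n\Delta\phi\ge K(T)\phi$ on $B$, where
\[
K(T)=\inf_{t>0}\big(\beta t^{N-2}+2Tt^{-4}\big)-\sup_B|R_\gamma| .
\]
Testing with the first Dirichlet eigenfunction gives $K(T)\le a_n\lambda_1(B)$, which fails for large $T$.

\medskip
(2) Let $B_r=\{|x|<r\}$. Take $\tau\ge1$ smooth, radial, non-increasing, non-constant, and constant outside $B_1$. Take a smooth $b$ with $0\le b\le\frac{n-1}n$ and zero set $\overline{B_7}$. This determines $\epsilon_1\ge0$. Let $U$, $\epsilon_3$ and the $\omega_i$ vanish, and let $\epsilon_2>0$ be constant. Constants below depend only on $n$ and $\tau$.

On $B_7$ we have $-a_n\Delta\phi=|A|^2\phi^{-N-1}+2\epsilon_2\phi^{-3}$. Let $m=\min_{\overline{B_1}}\phi$. The mean value inequality at the minimum point gives $\int_{B_5}\phi\le Cm$. Testing the equation with a cut-off then gives
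\[
\int_{B_4}\big(|A|^2\phi^{-N-1}+\epsilon_2\phi^{-3}\big)\le Cm .
\]
We combine these two bounds by H\"older's inequality and obtain
\begin{equation}\label{holder}
\int_{B_4}|A|^{\frac2{N+2}}\le Cm,\qquad\epsilon_2^{1/4}\le Cm .
\end{equation}
Outside $\overline{B_1}$ we have $\Dc X=0$. There $\dv X$ is harmonic, so the components of $A$ are biharmonic. On concentric balls $D_r\subset D_{r'}$ in that region they satisfy $\sup_{D_r}|A|\le C(r'-r)^{-n/2}\|A\|_{L^2(D_{r'})}$. By the usual interpolation and iteration, a mean value inequality then holds with any positive exponent. Thus \eqref{holder} gives $|A|\le Cm^{(N+2)/2}$ on $\partial B_2$.

As $A$ is trace-free, $\dv(A(x,\cdot))=\langle\dv A,x\rangle=\frac{n-1}n\phi^N\langle\nabla\tau,x\rangle$. This is non-positive and supported in $\overline{B_1}$. Integrating over $B_2$,
\[
m^N\int_{B_1}|\langle\nabla\tau,x\rangle|\le Cm^{\frac{N+2}2}.
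\]
Since $N>2$, we get $m\le C$, and then $\epsilon_2\le C$ by \eqref{holder}. So there is no solution for large $\epsilon_2$.

\medskip
(3) Here $n=3$ and the system reads
\[
-8\Delta\phi+b\phi^5=|A|^2\phi^{-7}+2\epsilon_2\phi^{-3},\qquad\dv A=\omega_1\phi^8 .
\]
Let $\chi=\chi_0^4$ with $0\le\chi_0\in C_c^\infty(-1,1)$, normalised so that $\langle h\rangle_t\doteq\int_M\chi(z-t)h$ is an average. Then $|\chi''|\le C\chi^{1/8}$. Set $I(t)=\langle\phi^8\rangle_t^{1/8}$ and $P(t)=\langle A(\partial_z,\partial_z)\rangle_t$. Testing the first equation with $\chi(z-t)$ and using Jensen's inequality,
\[
\langle|A|^2\phi^{-7}\rangle_t+2\epsilon_2I^{-3}\le bI^5+CI .
\]
Hence $I\ge c>0$ uniformly in $t$. Moreover $P^2\le\langle|A|^2\phi^{-7}\rangle_t\langle\phi^7\rangle_t\le CI^{12}$, so
\begin{equation}\label{PI}
1+|P|\le CI^6 .
\end{equation}
The momentum constraint now gives
\[
P'(t)=\langle\omega_1(\partial_z)\phi^8\rangle_t\ge c\,\alpha\,(1+t^2)^{-1/2}(1+|P|)^{4/3}.
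\]
This is impossible on all of $\R$, because $\int_\R(1+|P|)^{-4/3}dP<\infty$ while $\int_\R(1+t^2)^{-1/2}dt=\infty$.
\end{proof}

\begin{remark}\label{unbounded}
In (3), take instead $\omega_1=0$ and $\omega_2=\alpha(1+z^2)^{-1/2}dz$. Theorem \ref{main} provides complete solutions. For any solution, $P'=-\langle\omega_2(\partial_z)\rangle_t$, so $P$ is unbounded, and by \eqref{PI} so is $\phi$. Thus without the spectral gap there may be no bounded solution, even in bounded geometry and for arbitrarily small momentum in $L^2\cap L^\infty$.
\end{remark}

\appendix
\section{Exhaustion functions with prescribed wells}\label{app}

We use three classical facts.
\begin{enumerate}
\item[(a)] Every open Riemannian manifold has a smooth strictly subharmonic exhaustion function \cite{GreeneWu}. A small perturbation in the strong $C^2$ topology is then a Morse function which is proper, bounded below and has no local maximum.
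\item[(b)] There is a smooth function on $\R^n$, equal to $x^1$ outside a compact set, whose only critical points are two non-degenerate ones of indices $0$ and $1$ \cite[Lemma 8.2]{Milnor}.
\item[(c)] Two embeddings of the closed $n$-ball in a connected oriented $n$-manifold without boundary, inducing the same orientation, differ by a compactly supported diffeomorphism \cite[Chapter 8, Theorem 3.1]{Hirsch}.
\end{enumerate}

\begin{proposition}\label{exhaustion}
Let $B_j$ be standard balls in an open manifold such that the $2B_j$ are disjoint and locally finite. There is a non-critical exhaustion $\psi$ with $\psi=k_j+l_j\varpi$ on each $B_j$, for some constants $k_j\in\R$ and $l_j>0$.
\end{proposition}

\begin{proof}
Start with the Morse function $\psi_0$ of (a). Near a regular point in each $2B_j$, use $\psi_0$ as first coordinate and insert a small rescaled copy of (b), changing $\psi_0$ by at most $1$. This creates a non-degenerate local minimum in $2B_j$ and no local maximum. By the Morse lemma there is an embedding $e_j$ of the closed unit ball in $2B_j$ with $\psi_0(e_j(x))=k_j+l_j(|x|^2-\frac14)$ and $l_j>0$. After a reflection, $e_j$ has the orientation of the coordinates of $B_j$. Composing $\psi_0$ with the diffeomorphism of $2B_j$ given by (c), we arrange that
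\[
\psi_0=k_j+l_j\big(|x|^2-\tfrac14\big)\quad\text{on }\overline{B_j}.
\]
By local finiteness, the new $\psi_0$ still has all the properties of the Morse function in (a).

On $B_j$ replace $\psi_0$ by $k_j+l_j\varpi$. This changes nothing near $\partial B_j$. The function $\varpi$ is the maximum of $|x|^2-\frac14$ and $\pm\frac12x^n$. Only the first of these has a critical point, the origin, and near that point it does not attain the maximum. So the result is non-critical near $\overline{B_j}$.

The remaining critical points of $\psi_0$ form a closed discrete set disjoint from $\bigcup_j\overline{B_j}$. Choose disjoint, locally finite Morse charts around them which avoid these balls. As there is no local maximum, in each chart we may write $\psi_0=\mathrm{const}+(y^1)^2+\sum_{i\ge2}\pm(y^i)^2$. Let $\chi\ge0$ be a cut-off equal to $1$ near $y=0$, and replace $\psi_0$ by $\max(\psi_+,\psi_-)$, where $\psi_\pm=\psi_0\pm t\chi y^1$. For small $t>0$ the only critical point of $\psi_\pm$ in the chart is $(\mp t/2,0,\dots,0)$, and there $\psi_\pm<\psi_\mp$. So this maximum is non-critical.

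The last two modifications only increase the function, which therefore stays proper and bounded below. Adding a constant gives $\psi\ge1$.
\end{proof}

\end{document}
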